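\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\mathsf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Immobile clusters on a homogeneous lattice]{Immobile bound clusters and prescribed energy bands\\ for finitely many quantum particles\\ on a homogeneous lattice}
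\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ distinguishable particles on $\Z^d$ with nearest-neighbour hopping, exponentially decaying pair potentials and no external field. A single particle in a periodic medium has no square-integrable eigenstate, by a theorem of Thomas. We show that the many-body analogue is false. For every $d\ge1$ and every even $N\ge2d+4$ there are pair potentials, with any given rate of decay, for which the translation-invariant Hamiltonian has an eigenfunction that decays exponentially in the positions of all particles. More generally, every even real-analytic function of the total quasi-momentum is, up to an additive and a positive multiplicative constant, the energy band of a bound cluster. In particular, a cluster can be dynamically localised along some axes and move ballistically along the others.
\end{abstract}

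\maketitle
\tableofcontents

\section{Introduction}

Interacting particles on a lattice form bound clusters. Multi-magnon states in ferromagnets are a classical example \cite{Mat}, and bound pairs of atoms have been observed in optical lattices \cite{Win}. In the continuum, Galilean invariance forces the energy of a cluster to be a parabola in its total momentum. On a lattice the energy band depends on the interaction, and strongly bound clusters can be extremely heavy. This has led to the proposal that interactions alone might localise particles in a medium without disorder \cite{KM,SM}. The rigorous results in that direction are asymptotic: transport is slower than any power of a small hopping amplitude \cite{DH}.

For finitely many particles there is a sharp form of the question. Can a translation-invariant $N$-body Schr\"odinger operator on $\Z^d$ with short-range pair potentials have an eigenvalue? Equivalently, can a cluster be exactly immobile?

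For one particle in a periodic potential the answer is no. The spectrum is absolutely continuous \cite{Tho,Kuc} and the motion is ballistic \cite{AK}. The proof continues the Bloch fibres to large imaginary quasi-momenta, and it uses the compactness of the unit cell. The unit cell of an $N$-body system is not compact, since it contains the relative co-ordinates. Thomas' theorem has been extended to some non-compact cells: see \cite{FK} for potentials decaying superexponentially away from a subspace, \cite{HR,Fil} for line defects in planar crystals, and \cite{BDMY} for strips in $\Z^2$. These extensions do not cover pair potentials for $N\ge3$. The two-body problem is well studied \cite{GS,ALMM}. Flat bands of bound pairs have been described in the physics literature, by means of effective strong-coupling lattices \cite{SPGD} or of an additional pair-hopping term \cite{SG}. We know of no published answer to the question above.

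In the present paper we answer it affirmatively, in every dimension. In fact, we show that the shape of a bound-state band is subject to no restriction beyond analyticity and time-reversal symmetry. Our particles are distinguishable, and the potentials are finely tuned and not of finite range. We do not decide the question for identical particles or for finite-range potentials.

The cluster consists of two ``atoms''. Each has a heavy and a light internal state. While one atom is heavy, the other can tunnel to a distant site $n$. There the tail of the interaction can swap their internal states, as in F\"orster's resonant transfer \cite{For}, after which the first atom follows. The tail at distance $n$ thus controls the amplitude for the whole cluster to hop by $n$, and we tune all these amplitudes at once. The difficulty is that the control is exponentially weak, with a rate that depends on the quasi-momentum. We deal with this by a deformed Fourier transformation. We never prove that this transformation is injective; analyticity in a small parameter serves instead.

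Section~\ref{sec:res} states the results. In Section~\ref{sec:atom} we construct the atoms, and in Section~\ref{sec:two} we couple two of them. The Appendix contains the Green-function estimates used there.

\section{Many-body Schr\"odinger operators on a homogeneous lattice}\label{sec:res}

We write $e_1,\dots,e_d$ for the unit vectors of $\Z^d$, $\delta_n$ for the indicator function of $\{n\}$, and $\langle n\rangle:=1+|n|$. Integrals over $\T^d:=(\R/2\pi\Z)^d$ use the normalised measure. The kinetic energy of one particle is $(Tu)(x):=-\sum_{|e|=1}u(x+e)$.

\begin{definition}[HPH]
A \emph{homogeneous pair Hamiltonian} (HPH) with decay rate $\mu>0$ is an operator
\begin{equation}
H=\sum_{i=1}^NT_i+\sum_{i<j}V_{ij}(x_i-x_j)\qquad\text{on }\ell^2(\Z^{Nd}),
\end{equation}
where the $V_{ij}$ are real-valued and $\sup_x e^{\mu|x|}|V_{ij}(x)|<\infty$.
\end{definition}

\subsection{Energy bands of bound clusters}
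An HPH commutes with simultaneous translations of all particles. It is therefore a direct integral of operators $H(k)$, $k\in\T^d$. The fibre $H(k)$ acts on functions obeying
\[
\Psi(x_1+n,\dots,x_N+n)=e^{ik\cdot n}\Psi(x_1,\dots,x_N),\qquad n\in\Z^d,
\]
with the $\ell^2$-norm of their restriction to $x_1=0$.

\begin{theorem}[Prescribed energy bands]\label{thm:main}
Let $d\ge1$, let $N\ge2d+4$ be even, and let $0<\mu<\sigma$. Suppose that $\varphi:\T^d\to\R$ is even and extends holomorphically to a neighbourhood of
\[
\Omega:=\{k\in\C^d:|\Im k|\le\sigma\}.
\]
Then there are an HPH with decay rate $\mu$ and constants $E_0\in\R$, $c_0>0$ such that
\begin{enumerate}
\item[(i)] for every $k\in\T^d$, the number $E_0+c_0\varphi(k)$ is an isolated eigenvalue of $H(k)$ of finite multiplicity;
\item[(ii)] corresponding eigenfunctions $\Psi_k\ne0$ can be chosen real-analytic in $k$, and such that $\Psi:=\int_{\T^d}\Psi_k\,dk$ decays exponentially on $\Z^{Nd}$.
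\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Every real-analytic function on $\T^d$ extends to such a tube for some $\sigma>0$. Conversely, a continuous band of isolated simple eigenvalues is real-analytic by perturbation theory, and even by time reversal.

(ii) We make no claim that the bound on $N$ is optimal.
\end{remarks}

\subsection{Localisation and transport}
Let $x_i^{(j)}$ be the $j$th co-ordinate of the $i$th particle.

\begin{corollary}[Immobile and partially mobile clusters]\label{cor}
Let $H$ and $\Psi$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\varphi=0$, in which case $\mu$ is arbitrary, then $H\Psi=E_0\Psi$ and $E_0$ is an eigenvalue of infinite multiplicity.
\item[(ii)] If $\varphi$ does not depend on $k_j$, then $\sup_{\tau\in\R}\|x_i^{(j)}e^{-i\tau H}\Psi\|<\infty$ for all $i$. Otherwise $|\tau|^{-1}\|x_i^{(j)}e^{-i\tau H}\Psi\|$ has a strictly positive limit as $|\tau|\to\infty$.
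\end{enumerate}
\end{corollary}

\begin{remark}
A flat band of a periodic graph with a finite cell always comes from a finitely supported eigenfunction \cite{Kuc,SY}. An HPH has none. Indeed, take a point of the support with maximal $x_1^{(1)}$, and evaluate the eigenvalue equation at its neighbour in that direction.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\Psi_k\neq0$ for all $k$, the translates of $\Psi$ are linearly independent. This gives (i). The fibres of $e^{-i\tau H}\Psi$ are $e^{-i\tau(E_0+c_0\varphi(k))}\Psi_k$. Restricted to $x_1=0$, they are acted on by $x_1^{(j)}$ as $i\partial/\partial k_j$, and by relative co-ordinates as multiplication. Hence $x_i^{(j)}e^{-i\tau H}\Psi$ has fibres $\tau c_0(\partial_j\varphi)e^{-i\tau(E_0+c_0\varphi)}\Psi_k$, up to a vector bounded uniformly in $\tau$. This gives (ii).
\end{proof}

\section{Atoms with a heavy and a light state}\label{sec:atom}

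From now on we fix
\begin{equation}
m:=N/2-2\ge d,\qquad \lambda:=(\sigma-\mu)/3,\qquad \nu:=4\sigma .
\end{equation}
The length of a vector in a many-particle space $\Z^{pd}$ is the sum of the Euclidean lengths of its $p$ components. The space $\ell^1_\nu$ has the norm $\sum_xe^{\nu|x|}|u(x)|$. On any such configuration space, $\cA$ denotes the Banach algebra of matrices with
\[
\|M\|_\cA:=\sum_ze^{\nu|z|}\sup_x|M(x+z,x)|<\infty .
\]
Transposes, denoted by $M^\tr$, and tensor products of such matrices are again of this class. We put $\check u(x):=u(-x)$ and $\partial_l:=\delta_0-\delta_{e_l}$.

\begin{lemma}[Division]\label{lem:div}
Let $\alpha>0$. Every $u\in\ell^1_\alpha(\Z^d)$ with sum zero can be written as $u=\sum_l\partial_l*u_l$, where the maps $u\mapsto u_l\in\ell^1_\alpha$ are linear, bounded and real. If $u$ is even, each $u_l$ has sum zero. The same holds with $\check\partial_l$ in place of $\partial_l$.
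\end{lemma}

\begin{proof}
Write $u=\sum_nu(n)(\delta_n-\delta_0)$. Telescope $\delta_n-\delta_0$ along a shortest lattice path which stays within a fixed distance of the segment from $0$ to $n$. The sum of $e^{\alpha|x|}$ along this path is at most $Ce^{\alpha|n|}$. Taking first moments gives $\sum_nu_l(n)=-\sum_n(n\cdot e_l)u(n)$, which vanishes for even $u$.
\end{proof}

\subsection{Internal states}
An atom will consist of a core and $m$ ``electrons''. We first hold the core fixed at the origin. The electrons then have the Hamiltonian
\begin{equation}\label{eq:h}
h:=\sum_{i=1}^mT_i+\cV,\qquad \cV(y):=\sum_{i=1}^mv_i(y_i)+\eta\sum_{i=2}^d\delta_0(y_1-y_i).
\end{equation}
For real functions $a,b$ on $\Z^{md}$ we define \emph{overlaps} and \emph{transition densities} by
\[
o_j(a):=\sum_ya(y)\,a(y_1+e_j,\dots,y_m+e_j),\qquad
\varrho_i(x):=\sum_{y:\,y_i=x}a(y)b(y).
\]

\begin{proposition}[Choice of the internal states]\label{prop:atom}
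There are finitely supported real $v_i$ and $\eta\in\R$ such that $h$ has real normalised eigenfunctions $a,b\in\ell^1_\nu$, with isolated simple eigenvalues $\varepsilon_a\ne\varepsilon_b$, and the following hold.
\begin{enumerate}
\item[(i)] The number $\varepsilon_a+\varepsilon_b$ is an isolated eigenvalue of $h\otimes1+1\otimes h$ of multiplicity two. In punctured neighbourhoods of these three eigenvalues the respective resolvents belong to $\cA$.
\item[(ii)] $o_j(a)=0$ and $o_j(b)>0$ for $j=1,\dots,d$.
\item[(iii)] There are real $r_{li}\in\ell^1_\nu(\Z^d)$ with $\partial_l=\sum_{i=1}^dr_{li}*\varrho_i$ for $l=1,\dots,d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose a large $\Lambda$, then a much larger $\Lambda'$, and finally a small $\eta\ne0$.

\emph{The first electron.} Let $P:=\{1,2\}\times\{0,1\}^{d-1}$. Its only site adjacent to $0$ is $e_1$. For $\alpha\in\R^d$ close to $(1,\dots,1)$ put $v_1:=\Lambda u$, where
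\begin{gather*}
u(0)=-10,\qquad u=-11\ \text{on }P,\qquad u(-e_1)=-10+\alpha_1,\\
u(e_j)=-10-\tfrac13,\qquad u(-e_j)=-10+\tfrac13\alpha_j\qquad(2\le j\le d),
\end{gather*}
and $u=0$ elsewhere. Since $T$ is bounded on $\ell^1_\nu$, analytic perturbation theory in $1/\Lambda$ applies to $u+T/\Lambda$ on that space. So $T+v_1$ has a simple eigenvalue $-10\Lambda+O(1/\Lambda)$ with eigenfunction
\[
a_1=\delta_0+\frac1\Lambda\sum_{|e|=1}\frac{\delta_e}{u(e)+10}+O(\Lambda^{-2}).
\]
Its ground state $b_1$ has energy $-11\Lambda+O(1)$. Up to $O(1/\Lambda)$ it equals the positive ground state of $T$ restricted to $P$. Let $\beta>0$ be the value of the latter at $e_1$. The eigenvalue equation at $0$ gives $b_1(0)=\beta/\Lambda+O(\Lambda^{-2})$. Hence
\begin{equation}\label{eq:rho1}
\Lambda\,a_1b_1=\beta\,\partial_1+O(1/\Lambda)\qquad\text{in }\ell^1_\nu .
\end{equation}
Moreover $\Lambda\,o_j(a_1)$ is analytic in $(1/\Lambda,\alpha)$. At $1/\Lambda=0$ it equals $\alpha_1^{-1}-1$ for $j=1$, and $3(\alpha_j^{-1}-1)$ for $j\ge2$. For large $\Lambda$ we can therefore choose $\alpha$ so that all $o_j(a_1)$ vanish and their Jacobian with respect to $\alpha$ is invertible.

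\emph{The other electrons.} For $i\ge2$ let $v_i$ equal $-\Lambda'$ on $\{0,e_{\min(i,d)}\}$ and zero elsewhere. Let $\chi_i>0$ be the ground state of $T+v_i$, and let $h_i$ be this operator minus its lowest eigenvalue. As $\Lambda'\to\infty$, the spectrum of $h_i$ consists of the simple eigenvalues $0$ and $2+o(1)$ and a part above $\Lambda'-O(1)$. The two eigenfunctions converge in $\ell^1_\nu$ to the symmetric and antisymmetric functions on the two sites. For $\eta=0$ we take
\[
a=a_1\otimes\chi_2\otimes\dots\otimes\chi_m,\qquad b=b_1\otimes\chi_2\otimes\dots\otimes\chi_m .
\]

\emph{Property (i).} A sum of two values of $u$ lies within $1/5$ of $-21$ only if the values are $-10$ and $-11$. So spectrum of $h\otimes1+1\otimes h$ near $\varepsilon_a+\varepsilon_b$ arises, for $\eta=0$, only as follows. One first electron is in the state $a_1$, the other is in the group of levels belonging to $P$, and all remaining electrons are in their two lowest levels. Among these finitely many states, exactly $a\otimes b$ and $b\otimes a$ have the lowest energy. The same argument shows that $\varepsilon_a$ and $\varepsilon_b$ are isolated and simple.

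For each of the three eigenvalues, only finitely many configurations have potential energy within $\Lambda/10$ of it. On the complement of these configurations the Hamiltonian minus the spectral parameter is invertible in $\cA$, by a Neumann series. The Schur complement on the finite set is a finite matrix. Therefore the resolvents lie in $\cA$. All of this persists under small changes of $(\alpha,\eta)$, and $a,b\in\ell^1_\nu$ depend analytically on these parameters.

\emph{Property (ii).} At $\eta=0$ the overlaps factorise, and those of $b_1$ and $\chi_i$ are positive. The implicit function theorem gives $\alpha=\alpha(\eta)$ with $o_j(a)=0$ for all $j$. The inequalities $o_j(b)>0$ persist for small $\eta$.

\emph{Property (iii).} Let $2\le i\le d$. At $\eta=0$ we have $\varrho_i=0$ for every $\alpha$, because $a_1\perp b_1$. Put $\Delta:=\varepsilon_b-\varepsilon_a=-\Lambda+O(1)$. First-order perturbation theory gives
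\[
\frac{\partial\varrho_i}{\partial\eta}\Big|_{\eta=0}
=-\chi_i\,\big[(h_i+\Delta)^{-1}+(h_i-\Delta)^{-1}\big](a_1b_1\chi_i).
\]
The couplings of the first electron to electrons other than the $i$th do not contribute, since they preserve both the factor $\chi_i$ and the orthogonality of $a$ and $b$. As $\Lambda'\to\infty$, the right-hand side converges in $\ell^1_\nu$ to
\[
\frac{(a_1b_1)(0)-(a_1b_1)(e_i)}{\Delta^2-4}\;\partial_i .
\]
The coefficient is non-zero by \eqref{eq:rho1}. Together with \eqref{eq:rho1}, this shows that our order of choices achieves $\varrho_i=\beta_i(\partial_i+\varrho_i')$ for $1\le i\le d$, with $\beta_i\ne0$ and $\varrho_i'$ as small as we wish in $\ell^1_\nu$. Each $\varrho_i'$ has sum zero because $a\perp b$. By Lemma~\ref{lem:div}, the vector $(\varrho_i/\beta_i)_i$ is obtained from $(\partial_l)_l$ by a matrix over the convolution algebra $\ell^1_\nu$ which is close to the identity. Inverting that matrix proves (iii).
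\end{proof}

\subsection{Energy bands of a moving atom}
The core consists of two particles at $X$ and $X+s$. The electrons are at $x_i=X+y_i$. For $t\ne0$ the Hamiltonian of the atom is
\begin{equation}\label{eq:ht}
h_t:=\sum_{i=1}^{m+2}T_i+\cV(y)+t^{-1}\big(1-\delta_0(s)\big).
\end{equation}
Apart from the constant $1/t$, its potential is a sum of finitely supported pair potentials. We identify $X\in\Z^d$ with the configuration in which all $m+2$ particles are at $X$. Maps from $\ell^2(\Z^d)$ to the space of the atom can then be regarded as square matrices.

Two independent atoms have the Hamiltonian $H_0:=h_t\otimes1+1\otimes h_t$. Primes mark the co-ordinates of the second atom.

\begin{lemma}[Heavy and light bands]\label{lem:bands}
For complex $t$ near $0$ and $E$ near $\varepsilon_a+\varepsilon_b$ there are translation-covariant, $\cA$-valued holomorphic functions $\iota_a(t),\iota_b(t)$ and $F(t,E)=F(t,E)^\tr$ with the following properties. They are real for real arguments.
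\begin{enumerate}
\item[(i)] For $c\in\{a,b\}$ one has $(\iota_c(0)u)(X,s,y)=u(X)\delta_0(s)c(y)$ and $\iota_c^\tr\iota_c=1$ on $\ell^2(\Z^d)$. For $t\neq0$, the map $\iota_c$ intertwines $h_t$ with a convolution operator. Its symbol is even in $q$, holomorphic for $|\Im q|<\nu$ and small $t$, and obeys uniformly
\begin{equation}\label{eq:band}
\varepsilon_c(t,q)=\varepsilon_c-4dt-4t\sum_jo_j(c)\cos q_j+O(t^2).
\end{equation}
\item[(ii)] On $\ell^2(\Z^{2d};\C^2)$ define $\iota(\psi_A,\psi_B):=(\iota_a\otimes\iota_b)\psi_A+(\iota_b\otimes\iota_a)\psi_B$. For real $t\ne0$ this is an isometry, and
\[
(H_0-E)F=1-\iota\iota^\tr,\qquad \iota^\tr F=0 .
\]
Moreover, $F$ commutes with the exchange of the atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $h_t$ and $H_0$ have the form $K+L/t$, where $K\in\cA$ and $L$ counts the cores with $s\ne0$. Let $Q$ project onto $L=0$, and put $B_t:=Q+tL^{-1}Q^\perp$. Then
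\[
B_t(K+L/t-z)=Q(K-z)+Q^\perp+tL^{-1}Q^\perp(K-z).
\]
At $t=0$ the right-hand side is block triangular. The block $QKQ$ is $h$, respectively $h\otimes1+1\otimes h$, acting trivially on the core positions. Let $z$ lie on a small circle around one of the three eigenvalues. By Proposition~\ref{prop:atom}(i) the right-hand side is invertible in $\cA$ for small $t$. Hence $(K+L/t-z)^{-1}$ extends holomorphically to $t=0$, with value $Q(QKQ-z)^{-1}Q$.

It follows that the Riesz projection $P_c(t)$ of $h_t$ around $\varepsilon_c$ is holomorphic, and so is $h_tP_c(t)$. We set
\[
\iota_c(t):=P_c(t)\iota_c(0)\big[\iota_c(0)^\tr P_c(t)\iota_c(0)\big]^{-1/2}.
\]
Its range is that of $P_c(t)$. The convolution operator in (i) is the symmetric matrix $\iota_c^\tr h_t\iota_c$. In the fibre with quasi-momentum $q$, the term of order $t$ in the eigenvalue is $-t\|Q^\perp K(q)Qc\|^2$. Either core particle can hop to produce $s=\pm e_j$. So the component of $Q^\perp K(q)Qc$ at each of these two points has squared norm $2+2o_j(c)\cos q_j$. This proves \eqref{eq:band}.

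For real $t$, the projection $\iota\iota^\tr$ lies below the Riesz projection of $H_0$ around $\varepsilon_a+\varepsilon_b$. Both are norm continuous and they agree at $t=0$, so they agree for small $t$. Thus (ii) holds for
\[
F(t,E):=\frac1{2\pi i}\oint\frac{(H_0-z)^{-1}}{z-E}\,dz .\qedhere
\]
\end{proof}

\begin{remark}
By Proposition~\ref{prop:atom}(ii), the band of $a$ has width $O(t^2)$, while the width of the band of $b$ is of exact order $t$. This is the sense in which $a$ is heavy and $b$ is light.
\end{remark}

\section{A bound pair of atoms with a prescribed band}\label{sec:two}

Let $\cX$ be the space of even functions in $\ell^1_\mu(\Z^d)$, and $\cX_0$ its subspace of functions with sum zero. Applying Lemma~\ref{lem:div} twice, we write $J\in\cX_0$ as $\sum_{l,l'}\partial_l*\check\partial_{l'}*u_{ll'}$. Proposition~\ref{prop:atom}(iii) then yields bounded real linear maps $J\mapsto w_{ij}\in\ell^1_\mu$ with
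\begin{equation}\label{eq:w}
\sum_{i,j=1}^d\varrho_i*\check\varrho_j*w_{ij}=J,\qquad w_{ij}=\check w_{ji}.
\end{equation}
The second property is obtained by averaging $w_{ij}$ with $\check w_{ji}$. This preserves the first, since $J$ is even. We couple the atoms by
\begin{equation}\label{eq:H}
H:=H_0+tW,\qquad W:=-g\,\delta_0(X'-X)+\sum_{i,j=1}^dw_{ij}(x_j'-x_i).
\end{equation}
For real $t\ne0$, $g$ and $J$, the operator $H-2/t$ is an HPH for $2m+4=N$ particles with decay rate $\mu$. It commutes with the exchange of the atoms.

\subsection{The effective Hamiltonian}
Put $c_j:=4o_j(b)>0$ and
\[
D_0(q):=\gamma^2+\sum_jc_j(1-\cos q_j).
\]
Here $\gamma>0$ is so small that $\{s\in\R^d:D_0(is)\ge0\}$ lies in the ball $|s|\le\lambda/2$. The band we aim at is
\begin{equation}\label{eq:E}
E(t,k):=\varepsilon_a+\varepsilon_b-t\Big(8d+\gamma^2+\sum_jc_j\Big)+t^2\varphi(k).
\end{equation}
By \eqref{eq:band}, the function
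\[
D_{t,k}(q):=t^{-1}\big[\varepsilon_a(t,k-q)+\varepsilon_b(t,q)-E(t,k)\big]
\]
is holomorphic and equals $D_0(q)+O(t)$, uniformly for $k\in\Omega$ and $|\Im q|<\lambda$. For small $t$, Lemma~\ref{lem:OZ} associates with it a Green function $G_{t,k}$ and a complex decay rate $\kappa_{t,k}$. At $t=0$ these do not depend on $k$, and we call them $G_0$ and $\kappa_0$.

We represent the fibres of $\ell^2(\Z^{2d};\C^2)$ by $\psi(X,X')=e^{ik\cdot X}u(X'-X)$. In the fibre $k$, the operator $t^{-1}\iota^\tr(H_0-E(t,k))\iota$ is the convolution operator $\mathbf D_k$ with symbol $\operatorname{diag}(D_{t,k}(q),D_{t,k}(k-q))$. Its inverse has the kernel
\begin{equation}\label{eq:G}
\mathbf G_k(n)=\operatorname{diag}\big(G_{t,k}(n),\,e^{ik\cdot n}G_{t,k}(-n)\big).
\end{equation}
We call the two components channels $A$ and $B$. For complex $k\in\Omega$ we take \eqref{eq:G} as a definition.

Following Feshbach \cite{Fes}, we introduce the effective interaction
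\[
\cW:=\iota^\tr WM,\qquad M:=(1+tF(t,E)W)^{-1}\iota .
\]
Its fibre, taken at the energy $E=E(t,k)$, has the $2\times2$ matrix kernel
\[
\cW_k(n,n')=\sum_Ye^{ik\cdot Y}\,\cW(0,n;Y,Y+n').
\]
Let $\Pi$ be multiplication by $\delta_0$ in both channels, and put $\cU_k:=\cW_k+g\Pi$.

\begin{lemma}[Size of the effective interaction]\label{lem:U}
For bounded $g$ and small $(t,J)$, the entries of $\cU_k$ are holomorphic in $(t,g,J,k)$, and
\begin{equation}\label{eq:U}
\|\cU\|_*:=\sum_{n,n'}e^{\mu|n|+\sigma|n-n'|}\sup_{k\in\Omega}|\cU_k(n,n')|\le C(|t|+\|J\|).
\end{equation}
At $t=0$ the kernel vanishes for $n\ne n'$, is linear in $J$, and does not depend on $g$ or $k$. Both off-diagonal entries of $\cU_k(n,n)$ then equal $J(n)$.
\end{lemma}

\begin{proof}
The matrices $\iota$ and $M$ are holomorphic and bounded in $\cA$. Expand the middle factor $W$ in $\iota^\tr WM$ into terms supported on $x_j'-x_i=l$, or on $X'-X=l=0$. Let $\rho_1$ and $\rho_2$ be the distances of a configuration in this support from the configurations $(0,n)$ and $(Y,Y+n')$. Then
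\[
|n|\le|l|+\rho_1,\qquad |n-n'|\le\rho_1+\rho_2,\qquad|Y|\le\rho_1+\rho_2 .
\]
The weight in \eqref{eq:U} times $|e^{ik\cdot Y}|$ is thus at most $e^{\mu|l|+3\sigma(\rho_1+\rho_2)}$. The two outer kernels contribute $Ce^{-4\sigma(\rho_1+\rho_2)}$, uniformly in $E$. Given $l$, the displacement of the configuration from $(0,n)$ determines $n$. Summation therefore gives $\|\cW\|_*\le C(|g|+\|J\|)$. Since $\iota$ and $M$ equal $\iota(0)+O(t)$ in $\cA$, the same argument shows that $\cW$ differs from $\iota(0)^\tr W\iota(0)$ by $O(t)$ in this norm.

The latter operator is diagonal in $(X,X')$. The first term of $W$ contributes $-g\Pi$ to it. The second has the off-diagonal entries
\[
\sum_{i,j}\sum_{y,y'}\varrho_i(y)\varrho_j(y')w_{ij}(n+y'-y)=J(n),
\]
by \eqref{eq:w}.
\end{proof}

Let $\xi:=\delta_0\otimes(1,1)/\sqrt2$. For real $k$ and small $(t,J)$ we define
\begin{equation}\label{eq:f}
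f(k):=\langle\xi,(\mathbf D_k+\cU_k)^{-1}\xi\rangle
=\sum_{p=0}^\infty(-1)^p\langle\xi,\mathbf G_k(\cU_k\mathbf G_k)^p\xi\rangle .
\end{equation}
Since $\cW$ is a symmetric matrix and $E(t,\cdot)$ is even, transposition sends $\mathbf D_k+\cU_k$ to $\mathbf D_{-k}+\cU_{-k}$. Hence $f$ is even. It is real for real $(t,g,J)$.

\begin{lemma}[Eigenvalue criterion]\label{lem:crit}
Let $t\ne0$, $g\neq0$ and $J$ be real, with $g$ bounded and $(t,J)$ small. If $f(k)=1/g$ for all $k\in\T^d$, then both assertions of Theorem~\ref{thm:main} hold for the operator \eqref{eq:H} and the band $E(t,k)$.
\end{lemma}

\begin{proof}
The vector $\xi$ is invariant under the exchange of the atoms, and hence so is $u_k:=(\mathbf D_k+\cU_k)^{-1}\xi$. The two components of $u_k(0)$ are therefore equal, so that $g\Pi u_k=gf(k)\xi=\xi$. This means that $(\mathbf D_k+\cW_k)u_k=0$.

Put $\Psi_k:=Mu_k$, with all operators taken in the fibre $k$ and at $E=E(t,k)$. Then $\Psi_k=\iota u_k-tFW\Psi_k$. Lemma~\ref{lem:bands}(ii) gives $\iota^\tr\Psi_k=u_k\ne0$ and
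\[
(H-E)\Psi_k=t\iota\mathbf D_ku_k-t(1-\iota\iota^\tr)W\Psi_k+tW\Psi_k
=t\iota(\mathbf D_k+\cW_k)u_k=0 .
\]
The compression of $H(k)-E$ to the orthogonal complement of the range of $\iota$ is invertible. Its Schur complement $t(\mathbf D_k+\cW_k)$ is a rank-two perturbation of an invertible operator. So $H(k)-E$ is a self-adjoint Fredholm operator, which proves (i).

If $\alpha>0$ and $|\Im k|$ are small, $\mathbf G_k$ is bounded on $\ell^1_\alpha$. By \eqref{eq:U}, the Neumann series for $u_k$ converges in that space. So the restriction of $\Psi_k$ to $X=0$ is periodic and holomorphic near $\R^d$, with values in an exponentially weighted $\ell^1$-space. Its Fourier coefficients in $k$ then decay exponentially too, which proves (ii).
\end{proof}

\subsection{A deformed Fourier transformation}
The amplitude for the cluster to move by $y\in\Z^d$ will be compared with
\[
\Phi_y(k):=\langle y\rangle^{1-d}\exp\big(ik\cdot y-2\kappa_{t,k}(-y)\big).
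\]
This function is periodic, holomorphic and without zeros on $\Omega$. We set
\begin{equation}
(S_t\phi)(y):=\int_{\T^d}\frac{\phi(k)}{\Phi_y(k)}\,dk .
\end{equation}
We have $D_{t,-k}(-q)=D_{t,k}(q)$, and $D_{t,k}(q)$ is real for real arguments. By Lemma~\ref{lem:OZ}(i), it follows that $\Phi_{-y}(-k)=\Phi_y(k)$, and that $\overline{\Phi_y(k)}=\Phi_y(-k)$ for real $t$ and $k$. Thus $S_t$ maps even functions to even sequences. For real $t$, it maps real even functions to real sequences.

\begin{proposition}[Path estimate]\label{prop:path}
Let $g_0:=1/G_0(0)$. The map
\[
\mathcal F(t,g,J):=S_t(f-1/g)
\]
is holomorphic from a neighbourhood of $(0,g_0,0)$ in $\C\times\C\times\cX_0$ to $\cX$.
\end{proposition}

\begin{proof}
Suppose first that $\phi$ is periodic and holomorphic on $\Omega$, with $|\phi|\le|\Phi_z|$ there. For $y\ne z$ we shift the contour in $(S_t\phi)(y)$ to $\Im k=\sigma(z-y)/|z-y|$. Since $\Re\kappa_{t,k}$ is $\lambda$-Lipschitz, this gives
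\[
|(S_t\phi)(y)|\le\langle y-z\rangle^{d-1}e^{-(\sigma-2\lambda)|y-z|},
\]
which also holds for $y=z$. As $\sigma-2\lambda=\mu+\lambda$, we obtain
\begin{equation}\label{eq:S}
\|S_t\phi\|_{\ell^1_\mu}\le Ce^{\mu|z|}.
\end{equation}
In particular, this applies to constants, with $z=0$.

Now write the $p$th term of \eqref{eq:f} as a sum over closed paths
\[
0\to n_1'\rightsquigarrow n_1\to n_2'\rightsquigarrow\dots\rightsquigarrow n_p\to0 .
\]
Each of the $p+1$ arrows $\to$ is a \emph{leg}, in channel $A$ or $B$, and carries an entry of \eqref{eq:G}. Each arrow $\rightsquigarrow$ carries an entry of $\cU_k(n_i,n_i')$. The contribution of a path extends holomorphically to $\Omega$.

Let $z$ be the total displacement along $B$-legs, and $r:=\sum_i(n_i-n_i')$. The total displacement along $A$-legs is then $-z-r$. The function $\Re\kappa_{t,k}$ is convex and positively homogeneous, hence subadditive, and $\langle\cdot\rangle$ is submultiplicative. By Lemma~\ref{lem:OZ}(iii), the modulus of the product over all legs is therefore at most
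\begin{multline*}
C^{p+1}|e^{ik\cdot z}|\,
\frac{e^{-\Re\kappa_{t,k}(-z)}}{\langle z\rangle^{(d-1)/2}}\,
\frac{e^{-\Re\kappa_{t,k}(-z-r)}}{\langle z+r\rangle^{(d-1)/2}}\\
\le C^{p+1}\langle r\rangle^{(d-1)/2}e^{\lambda|r|}\,|\Phi_z(k)|
\le C_1^{p+1}e^{2\lambda|r|}\,|\Phi_z(k)| .
\end{multline*}
Express $z$ through the end points of the $B$-legs. The $i$th vertex contributes $0$, $n_i'$, $-n_i$ or $n_i'-n_i$, according to the channels of its two legs. Hence
\[
|z|\le\sum_i\big(|n_i|+|n_i-n_i'|\big).
\]
We apply \eqref{eq:S} to each path and use $\mu+2\lambda\le\sigma$. After summation over paths and channels, the image of the $p$th term under $S_t$ has $\ell^1_\mu$-norm at most $C_2^{p+1}\|\cU\|_*^p$.

By Lemma~\ref{lem:U} these bounds are summable near $(0,g_0,0)$. So $\mathcal F$ is bounded there. Each co-ordinate of $\mathcal F$ is holomorphic, and a bounded map into $\ell^1_\mu$ with holomorphic co-ordinates is holomorphic. The values are even sequences because $f$ is even.
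\end{proof}

\subsection{Tuning the interaction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $t=0$, Lemma~\ref{lem:U} and \eqref{eq:G} give
\[
f(k)=G_0(0)+\ell(J)-\sum_nJ(n)\,G_0(n)^2e^{ik\cdot n}+(\text{terms of order}\ge2\text{ in }J).
\]
Here $\ell$ is a bounded linear functional which comes from the diagonal entries of $\cU$. It does not depend on $k$. Furthermore,
\begin{equation}\label{eq:S0}
(S_0\phi)(y)=\langle y\rangle^{d-1}e^{2\kappa_0(y)}\int_{\T^d}e^{-ik\cdot y}\phi(k)\,dk .
\end{equation}
Hence $\mathcal F(0,g_0,0)=0$. The derivative with respect to $(g,J)$ at this point sends $(\dot g,\dot J)$ to the sequence
\[
y\mapsto-\omega(y)\dot J(y)+\delta_0(y)\big(\ell(\dot J)+\dot g/g_0^2\big),\qquad
\omega(y):=\langle y\rangle^{d-1}e^{2\kappa_0(y)}G_0(y)^2 .
\]
By Lemma~\ref{lem:OZ}(iii) and (iv), the even function $\omega$ is bounded above and away from zero. So the derivative is an isomorphism from $\C\times\cX_0$ onto $\cX$. Indeed, the co-ordinates $y\ne0$ determine $\dot J(y)$, the zero-sum condition determines $\dot J(0)$, and the co-ordinate $y=0$ determines $\dot g$.

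The holomorphic implicit function theorem now provides holomorphic $g(t)$ and $J(t)$ near $t=0$, with $g(0)=g_0$, $J(0)=0$ and
\begin{equation}\label{eq:zero}
\mathcal F(t,g(t),J(t))=0 .
\end{equation}
They are real for real $t$, because $\mathcal F$ maps real arguments to real values.

It remains to deduce that $f=1/g$. Let $\phi(t,k)$ be $f(k)-1/g$ evaluated at $(t,g(t),J(t))$. By \eqref{eq:f} it is holomorphic in $t$ with values in $C(\T^d)$. Suppose that it is not identically zero, and let $t^p\phi_p$ be the first non-zero term of its Taylor series. For fixed $y$, divide the identity $(S_t\phi(t,\cdot))(y)=0$ from \eqref{eq:zero} by $t^p$ and let $t\to0$. This gives $(S_0\phi_p)(y)=0$. By \eqref{eq:S0}, all Fourier coefficients of $\phi_p$ vanish, a contradiction.

Thus Lemma~\ref{lem:crit} applies for every small $t>0$. By \eqref{eq:E}, the theorem holds for the HPH $H-2/t$, with $c_0=t^2$.
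\end{proof}

\appendix
\section{On lattice Green functions with complex symbols}

For the real symbol $D_0$, the following estimates are the classical Ornstein--Zernike asymptotics of a killed random walk; compare \cite{NS}. We include a proof because we need them uniformly under complex perturbations.

\begin{lemma}[Decay of the Green function]\label{lem:OZ}
There are $\epsilon,c,C>0$ with the following property. Let $D$ be periodic and holomorphic on $|\Im q|<\lambda$, with $|D-D_0|<\epsilon$ there, and put
\[
G(n):=\int_{\T^d}\frac{e^{iq\cdot n}}{D(q)}\,dq .
\]
Then there is a function $\kappa:\R^d\to\C$, positively homogeneous of degree one, such that
\begin{enumerate}
\item[(i)] $\kappa(n)$ depends holomorphically on $D$; replacing $D(q)$ by $D(-q)$ replaces $\kappa(n)$ by $\kappa(-n)$, and replacing it by $\overline{D(-\bar q)}$ replaces $\kappa$ by $\bar\kappa$;
\item[(ii)] $\Re\kappa$ is convex and $\lambda$-Lipschitz, and $\Re\kappa(n)\ge c|n|$;
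\item[(iii)] $|G(n)|\le C\langle n\rangle^{-(d-1)/2}e^{-\Re\kappa(n)}$;
\item[(iv)] for $D=D_0$, the function $\kappa$ is real and even, and $G(n)\ge c\langle n\rangle^{-(d-1)/2}e^{-\kappa(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $s\mapsto D_0(is)$ on $\R^d$ has a negative definite Hessian. So $B:=\{s:D_0(is)\ge0\}$ is a symmetric convex body with smooth, positively curved boundary. For a unit vector $\theta$, let $s_\theta\in\partial B$ be the point with outer normal $\theta$. Then $\nabla D_0(is_\theta)=i\beta\theta$ with $\beta>0$, and the Hessian $A$ of $D_0$ at $is_\theta$ is real and positive definite. Also
\begin{equation}\label{eq:re}
\Re D_0(x+is)=D_0(is)+\sum_jc_j\cosh s_j\,(1-\cos x_j)\ge D_0(is)+c|x|^2
\end{equation}
for $x\in[-\pi,\pi]^d$. All estimates below are uniform in $\theta$.

Write $q=is_\theta+v+\zeta\theta$ with $v\cdot\theta=0$. Near $v=0$, $\zeta=0$, the equation $D_0=0$ has the unique and simple root
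\[
\zeta_0(v)=\frac{i}{2\beta}\,v\cdot Av+O(|v|^3).
\]
Fix a small $r>0$, then $\delta>0$ much smaller than $r^2$, and then $\epsilon$ much smaller than $\delta$. For complex $|v|\le2r$, the function $D$ has a unique root $\zeta(v)$ in $|\zeta|\le2r$. It is simple, and $O(\epsilon)$-close to $\zeta_0(v)$ together with its derivatives. The function $\zeta$ has a unique critical point $v_*=O(\epsilon)$. For $n=|n|\theta$ we define
\[
\kappa(n):=|n|\big(s_\theta\cdot\theta-i\zeta(v_*)\big).
\]
The implicit function theorem and uniqueness give (i). On the unit sphere, $\kappa$ is $O(\epsilon)$-close in $C^2$ to the support function $\theta\mapsto s_\theta\cdot\theta$ of $B$. That function is positive and $\lambda/2$-Lipschitz, and its Hessian is positive definite on $\theta^\perp$. This gives (ii).

To prove (iii), let $n=|n|\theta\ne0$. By \eqref{eq:re} we may shift the contour to $\Im q=s_\theta-\delta\theta$. Next we deform in the variable $\zeta$ only. Outside the cylinder $\{|v|\le r,\ |\Re\zeta|\le r\}$ we move to $\Im\zeta=\delta$, meeting no zero of $D$ by \eqref{eq:re}. Inside the cylinder we move to $\Im\zeta=r$ and cross the pole $\zeta(v)$. On the faces $\Re\zeta=\pm r$, the connecting segments cancel up to the height $\delta$. Everything that remains has $\Im\zeta\ge\delta$. Thus
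\[
e^{s_\theta\cdot n}G(n)=\frac{i}{(2\pi)^{d-1}}\int_{|v|\le r}\frac{e^{i|n|\zeta(v)}}{\partial_\zeta D}\,dv+O(e^{-\delta|n|}),
\]
where $\partial_\zeta D$ is evaluated at the root. For $d=1$ the integral means evaluation at $v=0$.

Translate the domain of integration by $v_*$. Near its boundary $\Im\zeta\ge cr^2-C\epsilon\ge\delta$, so the error is again $O(e^{-\delta|n|})$. For real $|v|\le r$, Taylor's formula gives
\[
\Im\big(\zeta(v_*+v)-\zeta(v_*)\big)\ge c|v|^2 .
\]
Integration of the resulting Gaussian proves (iii), since $\zeta(v_*)=O(\epsilon)$.

For $D=D_0$ we have $v_*=0$ and $\kappa(n)=s_\theta\cdot n$. By Laplace's method, $|n|^{(d-1)/2}e^{\kappa(n)}G(n)$ differs by $o(1)$ from a positive continuous function of $\theta$. This proves (iv) for large $n$. Finally, $G(n)>0$ for every $n$, as one sees by expanding $1/D_0$ in powers of $\sum_jc_j\cos q_j$.
\end{proof}

\begin{thebibliography}{99}

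\bibitem{ALMM} S. Albeverio, S. N. Lakaev, K. A. Makarov and Z. I. Muminov, The threshold effects for the two-particle Hamiltonians on lattices, Commun. Math. Phys. \textbf{262} (2006) 91--115.

\bibitem{AK} J. Asch and A. Knauf, Motion in periodic potentials, Nonlinearity \textbf{11} (1998) 175--200.

\bibitem{BDMY} A. Black, D. Damanik, T. Malinovitch and G. Young, Directional ballistic transport for partially periodic Schr\"odinger operators on $\Z^2$, arXiv:2311.08612.

\bibitem{DH} W. De Roeck and F. Huveneers, Asymptotic quantum many-body localization from thermal disorder, Commun. Math. Phys. \textbf{332} (2014) 1017--1082.

\bibitem{Fes} H. Feshbach, Unified theory of nuclear reactions, Ann. Phys. (N.Y.) \textbf{5} (1958) 357--390.

\bibitem{Fil} N. Filonov, Absolute continuity of the spectrum of two-dimensional Schr\"odinger operator with partially periodic coefficients, St. Petersburg Math. J. \textbf{29} (2018) 383--398.

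\bibitem{FK} N. Filonov and F. Klopp, Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others, Doc. Math. \textbf{9} (2004) 107--121.

\bibitem{For} Th. F\"orster, Zwischenmolekulare Energiewanderung und Fluoreszenz, Ann. Physik \textbf{437} (1948) 55--75.

\bibitem{GS} G. M. Graf and D. Schenker, 2-magnon scattering in the Heisenberg model, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{67} (1997) 91--107.

\bibitem{HR} V. Hoang and M. Radosz, Absence of bound states for waveguides in two-dimensional periodic structures, J. Math. Phys. \textbf{55} (2014) 033506.

\bibitem{KM} Yu. Kagan and L. A. Maksimov, Localization in a system of interacting particles diffusing in a regular crystal, Sov. Phys. JETP \textbf{60} (1984) 201.

\bibitem{Kuc} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. \textbf{53} (2016) 343--414.

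\bibitem{Mat} D. C. Mattis, The few-body problem on a lattice, Rev. Mod. Phys. \textbf{58} (1986) 361--379.

\bibitem{NS} P. Ney and F. Spitzer, The Martin boundary for random walk, Trans. Amer. Math. Soc. \textbf{121} (1966) 116--132.

\bibitem{SY} M. Sabri and P. Youssef, Flat bands of periodic graphs, arXiv:2304.06465.

\bibitem{SPGD} G. Salerno, G. Palumbo, N. Goldman and M. Di Liberto, Interaction-induced lattices for bound states: Designing flat bands, quantized pumps and higher-order topological insulators for doublons, arXiv:1911.05057.

\bibitem{SM} M. Schiulaz and M. M\"uller, Ideal quantum glass transitions: Many-body localization without quenched disorder, AIP Conf. Proc. \textbf{1610} (2014) 11.

\bibitem{SG} A. A. Stepanenko and M. A. Gorlach, Interaction-induced topological states of photon pairs, arXiv:2003.09277.

\bibitem{Tho} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Commun. Math. Phys. \textbf{33} (1973) 335--343.

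\bibitem{Win} K. Winkler et al., Repulsively bound atom pairs in an optical lattice, Nature \textbf{441} (2006) 853--856.

\end{thebibliography}

\end{document}
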